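\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\xing}{\operatorname{cr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Direct Count for the Diaconis--Graham Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaconis and Graham bounded the total displacement of a permutation from below by its number of inversions plus its reflection length. Cornwell and McNew later expressed the discrepancy in this bound through the Euler characteristic of a link drawn from the permutation, and asked whether their theorem could be proved without induction. We give such a proof. Its combinatorial half is the triangle inequality for three bits, summed over all pairs of indices. Its topological half uses only Seifert matrices, in place of the contact geometry in the original argument.
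\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How far is a permutation $\pi=\pi_1\pi_2\cdots\pi_n$ from being sorted? Three classical answers are the following.
\begin{itemize}
\item The inversion number $I(\pi)$ counts the pairs $i<j$ with $\pi_i>\pi_j$.
\item The total displacement, or Spearman's footrule, is $D(\pi)=\sum_i|\pi_i-i|$.
\item The reflection length $T(\pi)$ is the length of a shortest factorization of $\pi$ into transpositions. It equals $n-\cyc(\pi)$, where $\cyc(\pi)$ counts cycles.
\end{itemize}
Diaconis and Graham \cite{DG} proved in 1977 that
\begin{equation}\label{eq:DG}
I(\pi)+T(\pi)\le D(\pi),
\end{equation}
and Hadjicostas and Monico \cite{HM} described the cases of equality recursively in 2013.

A topological description came from the \emph{cycle diagram} $G_\pi$. For each $i$ with $\pi_i\neq i$, this diagram contains the oriented path
\[(i,i)\longrightarrow(i,\pi_i)\longrightarrow(\pi_i,\pi_i),\]
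made of one vertical and one horizontal segment. For each fixed point $i$ it contains a small circle about $(i,i)$, which we orient clockwise. Letting vertical segments pass over horizontal ones, Cornwell and McNew \cite{CM1} read $G_\pi$ as a diagram of an oriented link $L_\pi$, with one component for each cycle of $\pi$ (see Figure~\ref{fig:example}). Woo \cite{Woo} showed that \eqref{eq:DG} is an equality exactly when $L_\pi$ is an unlink. Cornwell and McNew \cite{CM2} then determined the discrepancy for every permutation, in terms of the Euler characteristic $\chi(L_\pi)$ (Definition~\ref{def:chi}).

\begin{theorem}[Cornwell--McNew]\label{thm:main}
Every permutation $\pi\in S_n$ satisfies
\[D(\pi)-I(\pi)-n=-\chi(L_\pi).\]
\end{theorem}

As they observed, the results of Diaconis--Graham and of Woo both follow.

\begin{corollary}\label{cor:DG}
The difference $D(\pi)-I(\pi)-T(\pi)$ equals $\cyc(\pi)-\chi(L_\pi)$. It is nonnegative, and it vanishes if and only if $L_\pi$ is an unlink.
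\end{corollary}

The proof in \cite{CM2} has two parts. An induction with three cases computes the Euler characteristic of a particular surface $F_\pi$ bounded by $L_\pi$; it translates the diagram on a torus, cuts it apart, and follows the inversions as an outer Seifert circle is removed. The Eliashberg--Bennequin inequality for Legendrian links then shows that no surface does better than $F_\pi$. A proof without induction is posed as a problem in \cite[Section~5]{CM2}.

We give such a proof, using the same surface. The whole induction is replaced by one sum, in Lemma~\ref{lem:count}. A reader content to quote the Eliashberg--Bennequin inequality as in \cite{CM2} needs no other lemma. That inequality is also unnecessary: Lemmas~\ref{lem:matrix} and~\ref{lem:maximal} reach the same conclusion by linear algebra. The outside results we use are textbook ones, chiefly the theorem of turning tangents and Seifert's presentation of the Alexander module. Fixed points and split links need no separate case.

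Several ingredients have a history. The shape of the Seifert circles of $G_\pi$ was found in \cite{CM1,CM2}, and we reprove what we need. The identity in Lemma~\ref{lem:count} is implicit in \cite{CM2}. It can also be extracted from the formulas for inversions in terms of crossings and nestings in \cite{dMV,SZ}, and Deb and Sokal \cite{DS} prove what amounts to its reduction modulo~$2$. Our contribution here is the short proof, which sharpens the familiar argument for $I\le D$ that sorts inversions into two types \cite{DG}. On the topological side, Cromwell \cite{Cromwell} proved that Seifert's algorithm minimizes genus for all homogeneous diagrams, and the idea of seeing this from a block triangular Seifert matrix appears in Manch\'on \cite{Manchon}. For cycle diagrams the blocks are simple enough to write down. These links have also been studied as \emph{diagonal} links; see Kubota \cite{Kubota}, who discusses Razumovsky's theorem that the non-split ones are fibered.

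Section~\ref{sec:surfaces} constructs $F_\pi$, and Section~\ref{sec:corollary} deduces Corollary~\ref{cor:DG} from the theorem. The three lemmata are proved in Section~\ref{sec:lemmata} and combined in Section~\ref{sec:proof}.

\section{Cycle Diagrams and Their Seifert Surfaces}\label{sec:surfaces}

\begin{definition}\label{def:chi}
A \emph{Seifert surface} of an oriented link $L$ is a compact oriented surface embedded in $S^3=\mathbb R^3\cup\{\infty\}$, with no closed components, whose oriented boundary is $L$. It need not be connected. The largest Euler characteristic of such a surface is denoted $\chi(L)$.
\end{definition}

Above the diagonal the segments of $G_\pi$ point north or east, and below it they point south or west. So at a crossing either a northward strand passes over an eastward one, or a southward strand passes over a westward one. In both cases the crossing is negative.

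The vertical segment in column $i$ crosses the horizontal segment in row $\pi_j$ exactly when
\begin{equation}\label{eq:crossing}
j<i<\pi_j<\pi_i\qquad\text{or}\qquad \pi_i<\pi_j<i<j.
\end{equation}
Let $\xing(\pi)$ be the number of such pairs $(i,j)$. Call $i$ a \emph{valley} if $\pi(i)\ge i$ and $\pi^{-1}(i)\ge i$, and let $s(\pi)$ be the number of valleys. A valley is either a fixed point or an index at which the diagram turns from west to north at $(i,i)$.

Smoothing every crossing in accordance with the orientation leaves disjoint simple closed curves, the \emph{Seifert circles}. The \emph{parent} of a Seifert circle is the innermost other circle enclosing it, if there is one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,>=stealth]
\draw[gray,dotted] (0.5,0.5)--(6.5,6.5);
\draw[thick,->] (2.25,4)--(4,4)--(4,6)--(6,6)--(6,3)--(5.25,3);
\draw[thick,->] (4.75,3)--(3,3)--(3,2)--(2,2)--(2,5)--(3.75,5);
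\draw[thick,->] (4.25,5)--(5,5)--(5,1)--(1,1)--(1,4)--(1.75,4);
\fill (1,1) circle (0.13);
\fill (2,2) circle (0.13);
\begin{scope}[xshift=9cm]
\draw[gray,dotted] (0.5,0.5)--(6.5,6.5);
\draw[thick,rounded corners=6pt,->] (1,2.5)--(1,4)--(2,4)--(2,5)--(4,5)--(4,6)--(6,6)--(6,3)--(5,3)--(5,1)--(1,1)--(1,2.5);
\draw[thick,blue,rounded corners=6pt,->] (2,3)--(2,4)--(4,4)--(4,5)--(5,5)--(5,3)--(3,3)--(3,2)--(2,2)--(2,3);
\end{scope}
\end{tikzpicture}
\caption{The diagram of $\pi=452613$, with its valleys marked, and its Seifert circles. Here $D=16$, $I=9$, $\xing=3$ and $s=2$.}
\label{fig:example}
\end{figure}

\begin{prop}\label{prop:circles}
There are $s(\pi)$ Seifert circles, and all of them run clockwise. The two circles that meet at a crossing are a circle and its parent.
\end{prop}

\begin{proof}
Round the corners and consider the points where the tangent points northwest. Turns made off the diagonal, including those created by smoothing, are between north and east or between south and west, so they contain no such point. On the diagonal a horizontal segment is followed by a vertical one, and only a turn from west to north passes through northwest. Counting also the circles of the fixed points, we find one such point for each valley, and at each of them the tangent is rotating clockwise. By the theorem of turning tangents \cite{Hopf}, the tangent of a simple closed curve makes exactly one net revolution, in the sense in which the curve runs. Hence each Seifert circle contains exactly one of these points and runs clockwise.

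The two arcs at a smoothed crossing run side by side in the same direction, so the gap between them lies to the right of one and to the left of the other. As all circles run clockwise, the gap is inside one circle and outside the other. No circle passes between the two arcs, so the first circle is the parent of the second.
\end{proof}

We now apply Seifert's algorithm. Let $h(S)$ be the number of circles enclosing the Seifert circle $S$, and lift the planar disk bounded by $S$ to height $h(S)$. At each crossing between $S$ and its parent, join their disks by a half-twisted band that restores the crossing and lies between heights $h(S)-1$ and $h(S)$. We call these the \emph{bands of $S$}. The result is a Seifert surface $F_\pi$ of $L_\pi$ made of $s(\pi)$ disks and $\xing(\pi)$ bands, so
\begin{equation}\label{eq:chi}
\chi(F_\pi)=s(\pi)-\xing(\pi).
\end{equation}

For a curve $\gamma$ on a Seifert surface $F$, let $\gamma^+$ be its push-off to a chosen side of $F$. Given curves $\gamma_1,\dots,\gamma_b$ forming a basis of $H_1(F)$, the \emph{Seifert matrix} $V$ has entries $\lk(\gamma_i^+,\gamma_j)$. Choosing the other side transposes $V$. Because the circles all run clockwise, the upper faces of the disks lie on a single side of $F_\pi$, and we choose that side.

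Finally, put $\Lambda=\mathbb Q[t,t^{-1}]$. The \emph{Alexander module} $M(L)$ is the first rational homology, as a $\Lambda$-module, of the infinite cyclic cover of $S^3\setminus L$ defined by linking number with $L$. It depends only on the oriented link. Seifert's theorem \cite[Theorem~6.5]{Lickorish} states that if $V$ is a Seifert matrix of any \emph{connected} Seifert surface of $L$, then
\begin{equation}\label{eq:Seifert}
M(L)\cong\coker(tV-V^{\mathsf T}).
\end{equation}

\section{Proof of Corollary \ref{cor:DG}}\label{sec:corollary}

Substituting $T(\pi)=n-\cyc(\pi)$ into Theorem~\ref{thm:main} gives the stated formula. A Seifert surface of $L_\pi$ has at most $\cyc(\pi)$ components, since each contains a component of the link. Each has Euler characteristic at most $1$, with equality only for a disk. Therefore $\chi(L_\pi)\le\cyc(\pi)$, with equality if and only if the components of $L_\pi$ bound disjoint disks, that is, if and only if $L_\pi$ is an unlink. \qed

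\section{Lemmata}\label{sec:lemmata}

The first lemma contains all of the combinatorics.

\begin{lemma}\label{lem:count}
For every $\pi\in S_n$ we have $D(\pi)-I(\pi)=\xing(\pi)+n-s(\pi)$.
\end{lemma}

\begin{proof}
To each pair $(i,j)\in\{1,\dots,n\}^2$ attach the three bits
\[u=[\,j<i\,],\qquad v=[\,\pi_j<i\,],\qquad w=[\,\pi_j<\pi_i\,],\]
where a bracket is $1$ if its statement is true and $0$ otherwise. Any three bits satisfy
\begin{equation}\label{eq:bits}
|u-v|+|v-w|-|u-w|=2\,[\,u=w\ne v\,].
\end{equation}
Sum this over all pairs. For fixed $j$, exactly $|\pi_j-j|$ values of $i$ give $u\ne v$. For fixed $i$, exactly $|\pi_i-i|$ values of $\pi_j$ give $v\neq w$. The pairs with $u\ne w$ are the inversions, each taken in both orders. The left side therefore sums to $2D(\pi)-2I(\pi)$, and so $D(\pi)-I(\pi)$ is the number of pairs with
\[j<i\le\pi_j<\pi_i\qquad\text{or}\qquad\pi_i\le\pi_j<i\le j.\]
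By \eqref{eq:crossing}, the pairs for which all these inequalities are strict are the crossings. Equality in the first chain means $j=\pi^{-1}(i)$, which gives one pair for each $i$ with $\pi^{-1}(i)<i<\pi(i)$. Equality in the second means $j=i$, which gives one pair for each $i$ with $\pi(i)<i$. These are precisely the $n-s(\pi)$ indices that are not valleys.
\end{proof}

The other two lemmata show that $F_\pi$ has the largest possible Euler characteristic. An empty matrix counts as nonsingular.

\begin{lemma}\label{lem:matrix}
The Seifert matrix of $F_\pi$ is nonsingular.
\end{lemma}

\begin{proof}
For a Seifert circle $S$, let $U_S$ be the planar disk bounded by $S$, enlarged by small neighborhoods of the crossings between $S$ and its parent. Distinct circles of the same height have disjoint disks $U_S$. If $S$ has bands $B_0,\dots,B_m$, then for $1\le r\le m$ let $\gamma_r$ be a loop that goes up $B_0$ and down $B_r$, closed up in the disks of $S$ and its parent. We may draw it in $U_S\times[h(S)-1,h(S)]$. By Proposition~\ref{prop:circles}, $F_\pi$ is homotopy equivalent to a forest whose edges have been replaced by bundles of parallel edges. So these loops, taken over all $S$, form a basis of $H_1(F_\pi)$.

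Let $\gamma$ and $\gamma'$ be basis loops belonging to circles $S\ne S'$ with $h(S)\ge h(S')$. The push-off $\gamma^+$ lies in the contractible set $U_S\times(h(S)-1,\infty)$. This set misses $\gamma'$: if $h(S')<h(S)$ then $\gamma'$ is too low, and otherwise $U_S$ and $U_{S'}$ are disjoint. Thus $\lk(\gamma^+,\gamma')=0$. Listing the circles in order of height makes the Seifert matrix block triangular, with a diagonal block $W$ for each circle $S$.

Any two bands of $S$, together with the two disks they join, form an annulus. Its boundary is a Hopf link with two negative crossings, so has linking number $-1$. The boundary curves are oppositely oriented parallels of the core $\alpha$, whence $\lk(\alpha^+,\alpha)=1$. The classes $\gamma_r$ and $\gamma_r-\gamma_{r'}$, for $r\neq r'$, are all represented by such cores. It follows that $W_{rr}=1$ and $W_{rr'}+W_{r'r}=1$. For every nonzero $y\in\mathbb Q^m$ we then have
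\[2\,y^{\mathsf T}Wy=\sum_r y_r^2+\Bigl(\sum_r y_r\Bigr)^2>0,\]
so each block $W$ is nonsingular.
\end{proof}

The last lemma is the classical bound on the genus by the Alexander polynomial, in a form that allows disconnected surfaces.

\begin{lemma}\label{lem:maximal}
If a Seifert surface $F$ of a link $L$ has a nonsingular Seifert matrix, then $\chi(F)=\chi(L)$.
\end{lemma}

\begin{proof}
Write $M=M(L)$. First let $F$ be any Seifert surface of $L$, with $k$ components and a $b\times b$ Seifert matrix $V$, so that $\chi(F)=k-b$. Since $F$ has no closed components, its complement is connected. We can therefore make $F$ connected by adding $k-1$ thin tubes, each joining the chosen sides of two components. Each tube adds one element to the basis, its meridian. The meridian bounds a disk across the tube that misses the other basis curves and a parallel meridian, so it adds a zero row and a zero column to $V$. Now \eqref{eq:Seifert} gives
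\[M\cong\Lambda^{k-1}\oplus\coker(tV-V^{\mathsf T}).\]

Over the principal ideal domain $\Lambda$, the order of the torsion submodule of this cokernel is the greatest common divisor of the nonzero minors of largest size. The dimension of that submodule over $\mathbb Q$ is the difference between the highest and lowest exponents in its order. Every minor of $tV-V^{\mathsf T}$ is a polynomial of degree at most $b$, so
\[\rank_\Lambda M\ge k-1\qquad\text{and}\qquad\dim_{\mathbb Q}\Tors M\le b.\]
If $\det V\ne0$, then $\det(tV-V^{\mathsf T})$ has degree $b$ and nonzero constant term, and both inequalities are equalities. Hence
\[\chi(F)=k-b\le 1+\rank_\Lambda M-\dim_{\mathbb Q}\Tors M\]
for every $F$, with equality when $V$ is nonsingular. The right side depends only on $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Lemmas~\ref{lem:matrix} and~\ref{lem:maximal} give $\chi(L_\pi)=\chi(F_\pi)$. By Lemma~\ref{lem:count} and equation \eqref{eq:chi},
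\[D(\pi)-I(\pi)-n=\xing(\pi)-s(\pi)=-\chi(F_\pi)=-\chi(L_\pi),\]
which proves the theorem. \qed

\end{document}
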